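# The Coupling Range Needed to Select a Generalized Turing Pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the coupling in a lattice of $L$ identical maps must reach if a prescribed spatial mode is to be the only one that destabilizes the synchronized state. The least range is found, up to absolute constants, for every mode, every lattice size and every Lyapunov exponent $h$. Near the onset of chaos, access to all modes requires a range $0.335\,L|h|^{1/4}$ for $h<0$, at most 3 for $h=0$, and $0.395\,Lh^{1/6}$ for $h>0$, whereas synchronization alone requires $0.225\,Lh^{1/2}$. These asymptotic constants are obtained exactly, as is the one for strong chaos. We also solve the selection problem on two dimensional lattices with couplings along the axes.

*Introduction.* Turing showed that coupling can destabilize a uniform equilibrium and produce a spatial pattern [1]. The same happens when the uniform state is periodic or chaotic [2]. Rangarajan, Chen and Ding [3] called the resulting structures Generalized Turing Patterns (GTPs). For maps coupled to $P$ neighbors on each side they derived the inequalities defining the stability region, and selected a pattern by leaving this region through a suitable face. Their examples have five sites per direction. An inequality may be redundant, however, and its pattern then cannot be selected. Which modes have a face for a given $P$ was left open.

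Work on the coupling range has mostly concerned synchronization itself, with uniform, linearly decaying or power law weights [4,5]. Forrow, Woodhouse and Dunkel [6] realize any Laplacian spectrum, but on complete graphs with localized eigenvectors. Simoy and Kuperman [7] find the least interaction distances for patterns with a particular three-point kernel. We know of no earlier determination of the least range for selecting a given mode, optimized over all coupling strengths.

This letter has three results. First, we find that range within a factor of 12 and an additive term of 3, for all modes, sizes and exponents [Eq. (6)]. Second, we find its exact asymptotics for regular, weakly chaotic and strongly chaotic dynamics [Eqs. (10), (11) and (14)]. Third, we show that all modes of the two dimensional model of [3] can be selected if $h<\ln3$ and none otherwise, and we determine the range needed [Eq. (16)]. As in the analysis of [3], selection refers to the transverse Lyapunov exponents at onset, and nonlinear saturation is not treated. Our tools are Bernstein's inequality, periodization, and extremal functions of the Chebyshev–Zolotarev–Akhiezer kind [8,9].

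*One dimensional lattices.* We study the ring of $L\ge4$ maps
$$
\mathbf x_j(t+1)=\mathbf f(\mathbf x_j(t))+\frac1{2P}\sum_{p=1}^Pa_p\left[\mathbf f(\mathbf x_{j+p}(t))+\mathbf f(\mathbf x_{j-p}(t))-2\mathbf f(\mathbf x_j(t))\right],\tag{1}
$$
with real $a_p$ of either sign. Let $h$ be the largest Lyapunov exponent of the synchronized orbit. By [3], the largest transverse exponent of the Fourier mode $k=1,\dots,N=\lfloor L/2\rfloor$ is $\ln|u(k)|$, where
$$
u(x)=e^h\Big[1-\frac2P\sum_{p=1}^Pa_p\sin^2(\pi px/L)\Big].\tag{2}
$$
We use the notation
$$
v=1-u,\quad \epsilon=|e^h-1|,\quad \sigma=2\pi P/L,\quad s=\sin^2(\pi x/L),\quad s_k=\sin^2(\pi k/L).
$$
For every mode $s_k\ge4k^2/L^2$. As the $a_p$ vary, $u$ runs through all real polynomials in $s$ of degree at most $P$ with $u(0)=e^h$. Mode $k$ is stable if $0<v(k)<2$ and critical if $v(k)$ is 0 or 2.

Mode $l$ is *selectable* if some coupling makes it critical and all other modes stable. Since $\partial u(l)/\partial a_1\neq0$, a path then leaves the stability region with only this mode becoming unstable. Let $P_l$ be the least $P\geq1$ for which $l$ is selectable, and $P_0$ the least for which the stability region is nonempty. Interpolation at $0,s_1,\dots,s_N$ gives $P_0\le P_l\le N$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants, and $X\sim Y$ if $X/Y\to1$.

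Three elementary facts will be used repeatedly.

(i) Suppose that no mode is unstable, that $l$ is critical, and that at most $P$ modes are critical. Then $l$ is selectable. Indeed, some polynomial of degree at most $P$ vanishes at $0$ and $s_l$ and equals $-u(k)$ at the other critical $s_k$, and we add a small positive multiple of it to $u$. The bound on the number of critical modes is automatic if $v\not\equiv0$ and $0\le v(k)<2$ for all modes.

(ii) Let $w$ be a real even trigonometric polynomial of period $L$ and degree at most $P<L/2$, with supremum norm $\|w\|$. Then
$$
\|w^{(j)}\|\le\sigma^j\|w\|,\qquad |w(l)-w(0)|\le\tfrac12\sigma^2l^2\|w\|,\qquad \|w\|\le\frac{\max_{k\in\mathbb Z}|w(k)|}{\cos(\sigma/2)}.\tag{3}
$$
The first inequality is Bernstein's [8], and it implies the second. The third follows from M. Riesz's lemma [8], which states that $|w|\ge\|w\|\cos\sigma d$ at a distance $d\le\pi/2\sigma$ from a global maximum of $|w|$.

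(iii) For even $w$ and $0=k_0<k_1<\dots<k_r$,
$$
w[k_0,\dots,k_r]:=\sum_i\frac{w(k_i)}{\prod_{j\ne i}(k_i^2-k_j^2)}=\frac{w^{(2r)}(\xi)}{(2r)!}\quad\text{for some }|\xi|\le k_r.\tag{4}
$$
This is the mean value theorem for the divided difference at $0,\pm k_1,\dots,\pm k_r$. The weights alternate in sign, and the last is positive.

Now define
$$
\Phi_l=\begin{cases}\epsilon^{1/4}/l,&h\le0,\\ \min\{1,\epsilon^{1/2}\},&h>0,\ l=1,\\ \min\{1,\max(\epsilon^{1/2},\epsilon^{1/6}l^{-2/3})\},&h>0,\ l\ge2.\end{cases}\tag{5}
$$
Our first result is that, for all $L$, $h$ and $1\le l\le N$,
$$
\boxed{\ \tfrac18L\Phi_l\le P_l\le3+\tfrac32L\Phi_l\ }\tag{6}
$$
Moreover $P_0\ge L\Phi_1/8$ for $h>0$. For $h\le0$ the choice $u=e^h(1-s)$ gives $P_0=1$.

We prove the upper bound by explicit construction. It is trivial if $\Phi_l=1$. If $h=0$, apply (i) to $v=s(s-s_l)^2$. Otherwise let $n=\lceil L\Phi_l/2\rceil$, so that $n^2s_k\ge k^2\Phi_l^2$. The Fejér kernel $F_n=\sin^2(\pi nx/L)/(n^2s)$ has degree $n-1$ in $s$, equals 1 at the origin, and obeys $0\le F_n\le\min\{1,1/(n^2s)\}$. In the three cases of Eq. (5) take, respectively,
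$$
v=\epsilon\Big(1-\frac s{s_l}\Big)^2F_n^2,\qquad v=\epsilon\Big(\frac s{s_1}-1\Big)F_n,\qquad v=\epsilon\Big(\frac s{s_1}-1\Big)\Big(1-\frac s{s_l}\Big)^2F_n^3.\tag{7}
$$
Each has degree at most $3n$, equals $1-e^h$ at the origin, vanishes at $l$, and is nonnegative at all modes. At the modes they are bounded by
$$
\epsilon\max\{1,(l\Phi_l)^{-4}\},\qquad \epsilon\Phi_1^{-2},\qquad \epsilon\max\{\Phi_l^{-2},\,l^{-4}\Phi_l^{-6}\},
$$
respectively. None of these exceeds 1, so (i) applies.

For the lower bound, take any coupling that selects $l$, with $h\neq0$. It suffices to show $\sigma\ge2^{-1/4}\Phi_l$. We may assume $\sigma\le\pi/2$, so that $\|u\|\le\sqrt2\max(1,e^h)$. If $h>0$ then
$$
\epsilon\le v(1)-v(0)\le\tfrac12\sigma^2\|u\|,\tag{8}
$$
which gives $\sigma\ge2^{-1/4}\Phi_1$. This argument applies to stable couplings as well. It settles $h>0$ when $l=1$ or $\epsilon\ge1$.

In the remaining cases suppose first that $v(l)=2$. Then Eq. (3) gives $\sigma l\ge1$. This suffices for $h<0$, and for $h>0$ it gives $\sigma\ge\sigma^{1/3}l^{-2/3}\ge2^{-1/12}\epsilon^{1/6}l^{-2/3}$. Suppose next that $v(l)=0$, and put
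$$
I=\{l,l+1\},\ r=2\quad(h<0),\qquad I=\{1,l,l+1\},\ r=3\quad(h>0).
$$
Every term of the divided difference $v[0,I]$ is nonnegative. Keeping only the term at the origin,
$$
\frac{\epsilon}{l^2(l+1)^2}\le v[0,I]\le\frac{2\sqrt2\,\sigma^{2r}}{(2r)!}.\tag{9}
$$
Hence $\sigma^{2r}\ge\epsilon/l^4$, which completes the proof of Eq. (6).

The argument extends to making exactly a prescribed nonempty set $S\subset\{1,\dots,N-1\}$ of modes critical, for $h\neq0$. Start from $I=\emptyset$ if $h<0$ and from $I=\{1\}$ if $h>0$. Repeatedly adjoin $l$ and $l+1$, where $l$ is the least element of $S$ not yet in $I$, until $S\subset I$. This pairing is Gale's evenness condition [10]. With $r=|I|$, the least range is $\asymp1+L\min(1,\epsilon)^{1/2r}$, the constants depending only on $S$. For the upper bound with $\epsilon\le1$, take $v=(1-e^h)F_n^r\prod_{k\in I}(1-s/s_k)$ with $n=\lceil L\epsilon^{1/2r}/2\rceil$ and perturb as in (i). For the lower bound, either $v=2$ somewhere on $S$ and $\sigma\ge1/\max S$, or $v[0,I]\ge\epsilon/\prod_{k\in I}k^2$.

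We turn to exact constants. Let $K(\kappa)$ and $E(\kappa)$ be the complete elliptic integrals. Let $K=2.3210\ldots$ be the value of the first at the unique modulus with $K(\kappa)=2E(\kappa)$. Our second result is that, along any sequence of triples $(L,h,l)$ with $\omega\to0$ and $L\omega\to\infty$,
$$
\boxed{\ P_l\sim\frac{L\omega}{2\pi},\qquad\omega=\begin{cases}\Big[\dfrac{\delta(2\pi-\delta)}{l(l+1)}\Big]^{1/2},&\text{(a) }h<0,\ \delta=\arccos e^h,\\[2mm] \Big[\dfrac{288K^4h}{l^2(l+1)^2}\Big]^{1/6},&\text{(b) }h>0,\ l\ge2,\ l^2h\to0,\\[2mm] (2h)^{1/2},&\text{(c) }h>0,\ l\le1\text{ or }l^2h\to\infty.\end{cases}}\tag{10}
$$
Case (c) includes the synchronization threshold $P_0$.

Consider $h\to0^-$ with $L|h|^{1/4}\to\infty$, or $h\to0^+$ with $Lh^{1/6}\to\infty$. By Eq. (6) the largest $P_l$ occurs at a bounded $l$, with $l\geq2$ in the second limit. Equation (10) then identifies the hardest mode as $l=1$ and $l=2$, respectively. The range giving access to every GTP is therefore
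$$
\max_lP_l\sim\frac L{2\pi}(2\pi^2|h|)^{1/4}\quad(h\to0^-),\qquad \max_lP_l\sim\frac L{2\pi}(8K^4h)^{1/6}\quad(h\to0^+).\tag{11}
$$
In a large weakly chaotic lattice this exceeds $P_0$ by the diverging factor $(K^2/h)^{1/3}$.

The proof of Eq. (10) rests on two extremal properties. Let $\mathcal B$ be the class of real even entire functions $U$ of exponential type at most 1 with $|U|\le1$ on the real axis. They satisfy $|U(z)|\le e^{|\mathrm{Im}\,z|}$ [8].

(iv) If $U\in\mathcal B$, $U(0)=-\cos\varphi$ with $0<\varphi<\pi$, and $U(y)=1$ for some $y\ge0$, then $y^2\ge\pi^2-\varphi^2$.

(v) If $U\in\mathcal B$ and $1-U(y)=by^{2r}+O(y^{2r+2})$ with $r=2$ or 3, then $b\le\beta_r$, where
$$
\beta_2=\frac1{8\pi^2},\qquad\beta_3=\frac1{288K^4}.
$$
Equality holds for some $U_r\in\mathcal B$.

To prove (iv), put $R=\sqrt{z^2+\varphi^2}$ and consider
$$
\frac{U(z)+\cos R}{z(z^2-y^2)\,R^{-1}\sin R}.
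$$
This meromorphic function is $O(|z|^{-2})$ on the circles $|z|=(J+\frac12)\pi$, so its residues sum to zero. Suppose $y^2<\pi^2-\varphi^2$, noting that $y\neq0$. There is no pole at the origin. Where $R=j\pi$ the numerator is zero or has the sign $(-1)^j$, so the residue is nonnegative. The residues at $\pm y$ are positive, a contradiction.

For (v) with $r=2$, use the same function with $\varphi=\pi$ and $y=0$. The residue at the origin is $2\pi^2(b-\beta_2)$ and the others are nonnegative. Thus $b\le\beta_2$, with equality for $U_2=-\cos\sqrt{z^2+\pi^2}$.

For $r=3$ we first construct $U_3$. Put $Q_\kappa(z)=(1+z^2)^2-4\kappa^2z^2$. With $z=\tan(\psi/2)$ and $\Delta=(1-\kappa^2\sin^2\psi)^{1/2}$ one has $z^2dz/\sqrt{Q_\kappa}=d(z\Delta)+[1/(2\Delta)-\Delta]\,d\psi$. Therefore
$$
\int_0^X\frac{z^2\,dz}{\sqrt{Q_\kappa(z)}}=X+K(\kappa)-2E(\kappa)+O(1/X).\tag{12}
$$
Fix $\kappa$ by $K(\kappa)=2E(\kappa)$ and let $\kappa'=\sqrt{1-\kappa^2}$. Legendre's relation gives $K(\kappa')-2E(\kappa')=-\pi/K$. On the elliptic curve $w^2=Q_{\kappa'}(z)$ define
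$$
\Theta=2K\int_{(0,1)}^{(z,w)}\frac{z^2\,dz}w.
$$
The differential has poles only at the two points at infinity, and its residues there vanish.

The real axis with $w>0$ closes through the point where $w\sim z^2$. The imaginary axis with $w>0$ closes through the point where $w\sim-z^2$. These two cycles cross once, so they form a homology basis. By Eq. (12) and the identity $Q_{\kappa'}(iz)=Q_\kappa(z)$, their periods are $-4\pi$ and 0. Integrating out along the real axis, around a large quarter circle and back along the imaginary axis gives $\Theta(0,-1)=-2\pi$. Hence
$$
\Theta(z,-w)\equiv-2\pi-\Theta(z,w)\pmod{4\pi}.
$$
It follows that $\cos\Theta$ and $H=w^{-1}\sin\Theta$ are single valued in $z$. Both are entire, since $\sin\Theta$ vanishes at the branch points.

For large $z$ with $w\sim z^2$ we have $\Theta\equiv2Kz-2\pi+O(1/z)$. On the real axis $\Theta$ is odd and increasing, with $\Theta=\frac23Kz^3+\cdots$. Thus $U_3(2Kz)=\cos\Theta$ defines a member of $\mathcal B$ with $b=\frac12(2K/3)^2(2K)^{-6}=\beta_3$.

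It remains to show that $U_3$ is extremal. On the circles $2K|z|=(J+\frac12)\pi$ we have $H=z^{-2}\sin(2Kz)(1+o(1))$, so $H$ has $2J-1$ zeros inside for large $J$. The triple zero at the origin and the real points with $\Theta=j\pi$, $1\le|j|\le J-2$, account for all of them. The function
$$
\frac{U(2Kz)-\cos\Theta}{z^4H(z)}
$$
is $O(|z|^{-2})$ on these circles. Where $\Theta=j\pi\ne0$, the derivative $H'$ has the sign $(-1)^j$, so the residue is nonpositive. The residue at the origin is a positive multiple of $\beta_3-b$. As the residues sum to zero, $b\le\beta_3$.

We can now prove the lower bounds in Eq. (10). Take a selecting coupling with $P=P_l$, or a stable one if $l=0$. Equation (6) gives $\sigma\asymp\omega\to0$, and Eq. (3) gives $\|u\|\le1+o(1)$. Case (c) follows at once from Eq. (8). In the other cases, pass by Montel's theorem to a subsequence on which $u(z/\sigma)$ converges locally uniformly to some $U\in\mathcal B$. In case (a) we may also assume that $\delta$ converges.

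If $\delta$ has a positive limit, then $l\to\infty$, and we may assume $\sigma l\to y$ with $U(y)=\pm1$. Apply (iv) to $U$ with $\varphi=\pi-\delta$, or to $-U$ with $\varphi=\delta$. Since $\delta\le\pi/2$, both give $y^2\ge\delta(2\pi-\delta)$, as required.

If $\delta\to0$, or in case (b), we have $\sigma l\to0$. Equation (3) then forces $v(l)=0$. With $I$ and $r$ as in Eq. (9), the definition of $\omega$ amounts to
$$
\epsilon\sim\beta_r\,\omega^{2r}l^2(l+1)^2.\tag{13}
$$
Write $1-U=\sum_{j\ge1}c_jy^{2j}$, which is nonnegative for real $y$. By Eq. (4), $|c_1|=\lim\epsilon/(\sigma l)^2=0$. In case (b) we also have $c_2=\lim\sigma^{-4}v[0,1,l]\le0$, so $c_2=0$ by nonnegativity. Now (v) and Eq. (9) give
$$
\beta_r\ge c_r=\lim\sigma^{-2r}v[0,I]\ge\beta_r\limsup(\omega/\sigma)^{2r}.
$$

For the upper bounds in Eq. (10), fix $\eta>0$ and let $n=\lceil(1+\eta)L\omega/2\pi\rceil$. We select $l$ with range at most $n+3$. Begin with the two cases covered by Eq. (13). Put $G(y)=[1-U_r(y)]/y^{2r}$, $\theta=2\pi x/L$, and
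$$
g=(2n)^{2r}\sum_{j\in\mathbb Z}G\big(n(\theta+2\pi j)\big).
$$
By the Paley–Wiener theorem and Poisson summation, $g$ is a polynomial in $s$ of degree at most $n$. It satisfies $0\le g=O(n^{2r})$ and $g(0)\ge(2n)^{2r}\beta_r$. Also
$$
s^rg\le2\sum_j\Big[\frac{2\sin(\theta/2)}{\theta+2\pi j}\Big]^{2r}\le2,
$$
because the sum equals 1 for $r=1$.

Take $v=c\,g\prod_{k\in I}(s-s_k)$, with $c>0$ fixed by $v(0)=1-e^h$. For $k\in I$ we have $4n^2s_k\sim(1+\eta)^2\omega^2k^2$, so Eq. (13) gives $\limsup c\le(1+\eta)^{-2r}<1$. This $v$ vanishes at $l$ and is nonnegative at every mode. For $k>l$ we have $v(k)\le2c<2$, and for $k\le l$ we have $v(k)=O((\omega l)^{2r})\to0$. Hence (i) applies.

The remaining cases use the Chebyshev polynomial $T_n$, much as in Chebyshev acceleration [11]. In case (a) with $\delta$ tending to a positive limit, take
$$
u=-T_n(\alpha-\gamma s),\qquad\alpha=\cos\frac{\pi-\delta}n,\qquad\gamma=\frac{\alpha-\cos(\pi/n)}{s_l}\to\frac2{(1+\eta)^2}.
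$$
Then $u(0)=e^h$ and $u(l)=1$. The argument of $T_n$ stays in $(-1,1)$, so at most $n-1$ modes are critical and (i) applies.

In case (c) take $u=T_n(\alpha-\gamma s)$ with $\alpha=\cosh(n^{-1}\operatorname{arccosh}e^h)$, and let $\gamma_0=(\alpha-1)/s_1\to2/(1+\eta)^2$. For $\gamma_0\le\gamma<2$ the argument lies in $(-1,1]$ at every mode, so at most $n$ modes are critical. The value $\gamma=\gamma_0$ makes mode 1 critical, which bounds $P_1$ and $P_0$. If $l^2h\to\infty$, the phase $n\arccos(\alpha-\gamma s_l)$ has $\gamma$-derivative at least $n\sqrt{s_l}/2\to\infty$. Some admissible $\gamma$ therefore makes it a multiple of $\pi$, and mode $l$ is critical. Letting $\eta\to0$ completes the proof of Eq. (10).

For strong chaos the coupling must be almost global, and the question becomes how many links can be omitted. Let $\mathcal C=0.5409288\ldots$ be the Hörmander–Bernhardsson constant [12]. It is the best constant in $|f(0)|\le\mathcal C\int_{\mathbb R}|f|$ for entire $f$ of exponential type at most $\pi$. We show that, uniformly in $0\le l\le N$,
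$$
\boxed{\ L-2P_l\sim\mathcal C^{-1}Le^{-h}\qquad(h\to\infty,\ Le^{-h}\to\infty).\ }\tag{14}
$$
For $P<N$ let $M$ be the largest value of $u_*(0)$ among polynomials $u_*$ of degree at most $P$ in $s$ with $|u_*(k)|\le1$ at all modes. The stability region is nonempty exactly when $e^h<M$.

We claim that every mode is selectable when $e^h<M-4$. With $u_*$ extremal, put
$$
u(x)=a\,u_*(x)+b\,[u_*(x-l)+u_*(x+l)],
$$
where $b$ is slightly larger than $2/(M+1)$ and $|a|\le1-2b$. Then $|u(k)|\le1$ at the modes $k\ne l$, while $u(l)\ge b(M+1)-1>1$. As $a$ varies, $u(0)$ takes every value of modulus at most $M-2b(M+1)$, and so it can be set to $e^h$. On the segment from a stable coupling to this one, mode $l$ becomes critical while all others are still stable.

To evaluate $M$, note that taking real and even parts shows it to be unchanged if all complex trigonometric polynomials of degree at most $P$ are allowed. Let $\zeta=e^{2\pi i/L}$ and $n=L-2P-2$. The vectors annihilating these polynomials on the integers modulo $L$ have components $\zeta^{(P+1)k}Y(\zeta^k)$, where $Y$ is an algebraic polynomial of degree at most $n$. By $\ell^1$–$\ell^\infty$ duality,
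$$
1+M=\min_{Y(1)=1}\sum_{k=0}^{L-1}|Y(\zeta^k)|.
$$
Let $\|Y\|_1$ be the mean of $|Y|$ on the unit circle. The Bernstein–Zygmund inequality $\|Y'\|_1\le n\|Y\|_1$ shows that the sum is $L\|Y\|_1[1+O(n/L)]$. It is known [13] that $n\min_{Y(1)=1}\|Y\|_1\to1/\mathcal C$. Hence $M\sim L/(\mathcal Cn)$ when $n\to\infty$ and $n/L\to0$. Choosing $n\sim(1\pm\eta)Le^{-h}/\mathcal C$ gives $M<e^h$ and $M>e^h+4$, respectively, which proves Eq. (14).

We have not found the exact constant in the window $h>0$, $l^2h\asymp1$, or when $P_l/L$ has a limit strictly between 0 and $1/2$. In these regimes Eq. (6) still gives the order.

*Two dimensional lattices.* The $L\times L$ model of [3] has strengths $a_p$ and $b_p$, $p\le P$, along the two axes. Its modes are the pairs $(l,m)\ne(0,0)$ with $0\le l,m\le N$. The stability conditions derived there can be written as $0<v(l,m)<2$, with
$$
v(x,y)=1-e^h+A(x)+B(y).\tag{15}
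$$
Here $A$ and $B$ are arbitrary polynomials of degree at most $P$ in $s(x)$ and $s(y)$ that vanish at the origin.

For $h\ge0$, stability of $(1,0)$ and $(0,1)$ requires $A(1),B(1)>\epsilon$, and so $v(1,1)>\epsilon$. If $h\ge\ln3$, then $\epsilon\ge2$ and the stability region is empty at every range. For $h<\ln3$ our third result is that every mode is selectable, with least range
$$
\boxed{\ P_{l,m}\asymp1+L\Psi,\qquad\Psi=\begin{cases}\Phi_{\max(l,m)},&h<0\ \text{ or }\ lm=0,\\ \max\{\Phi_1,\,1/\min(l,m)\},&h\ge0\ \text{ and }\ lm\ne0.\end{cases}}\tag{16}
$$
The constants are absolute. By symmetry we take $l\ge m$.

For the lower bounds we may again assume $\sigma\le\pi/2$. Restriction to the line $y=0$ gives $P_{l,0}\ge P_l$ and $P_{l,m}\ge P_0$. Now let $m\ge1$ and $h\ge0$. Stability on the axes gives $A,B>\epsilon$ at all modes, so criticality means $v(l,m)=2$. Then $0\le B(k)\le B(m)$ for all integers $k$, and Eq. (3) gives $\sigma m\ge1$.

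Next let $m\ge1$ and $h<0$. The sections $v(x,m)$ and $v(l,y)$ take values in $[0,2]$ at the integers. If $v(l,m)=0$, one of $A(l)$, $B(m)$ is at most $-\epsilon/2$. The corresponding section is then at least $\epsilon/2$ at the origin, and the argument of Eq. (9) gives $\sigma^4\ge\epsilon/l^4$. If $v(l,m)=2$, one of $A(l)$, $B(m)$ is at least $1/2$, and Eq. (3) gives $\sigma l\ge1/2$.

For the upper bounds, let $v_1$ be the polynomial that selects $l$ on the ring in the proof of Eq. (6). It vanishes at $l$ and lies in $(0,3/2)$ at the other modes. For $h<0$ and small $\gamma>0$, the mode $(l,m)$ is selected by
$$
v=v_1(x)+\gamma s(y)\quad(m=0),\qquad v=(1-\gamma)v_1(x)+\gamma\epsilon\Big(1-\frac{s(y)}{s_m}\Big)^2\quad(m\ge1).
$$

For $h\ge0$ and $\epsilon\le1/4$, let $q=e^{-h}u$ for a stable ring coupling of range $P_0\le3+\frac32L\Phi_1$. Then $q(0)=1$, and $|q|<1/(1+\epsilon)$ at the modes. The function $B=(1-q^4)/2$ lies in $(\epsilon,1/2]$ at the modes, so $v=v_1(x)+B(y)$ selects $(l,0)$. If $m\ge1$, take
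$$
A=\Big(1+\frac\epsilon2\Big)\Big[1-\Big(1-\frac s{s_l}\Big)^2F_n^2\,q^2\Big],\qquad n=\lceil L/2l\rceil.
$$
This has degree at most $2n+2P_0$, and $\epsilon<A(k)\le A(l)=1+\epsilon/2$ at the modes. A perturbation as in (i) makes the maximum at $l$ strict. Choose $B$ in the same way with $m$ in place of $l$. Then $v(l,m)=2$ and all other modes are stable.

Finally, for $h>0$ and $1/4<\epsilon<2$ we have $\Psi\ge1/2$, so we may use $P=N$ and prescribe all values. Set every $A(k)$ and $B(k)$ equal to one number in $(\epsilon,1+\epsilon/2)$. Lowering $A(l)$ to $\epsilon$ selects $(l,0)$. Raising $A(l)$ and $B(m)$ to $1+\epsilon/2$ selects $(l,m)$. This proves Eq. (16).

As an example, the logistic lattice of [3] has $L=5$ and $h=0.231<\ln3$. It was suggested there that further couplings might make the modes $(1,1)$, $(1,2)$ and $(2,1)$ accessible. The last construction selects each of them with $P=2$.

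By Eq. (16), a fixed oblique mode requires a range of order $L$ however weak the chaos. Off-axis links remove this obstacle. Allow symmetric couplings at all displacements with both components at most $P$ in modulus. Then $u(x,y)$ is any real trigonometric polynomial of degree at most $P$ in each variable with $u(-x,-y)=u(x,y)$ and $u(0,0)=e^h$, and a mode is a pair $\pm(l,m)$. Write $(l,m)=d\,(l',m')$ with $l',m'$ coprime and $1\le d\le N$, and let $\lambda=|l'|+|m'|$. The least range $\widetilde P_{l,m}$ is related to the ring quantity $P_d$ by
$$
P_d/\lambda\le\widetilde P_{l,m}\le2\lambda P_d.\tag{17}
$$

For the lower bound, if $u$ selects $(l,m)$ then $u(l'x,m'x)$ has degree at most $\lambda P$ and selects $d$ on the ring. For the upper bound, choose integers with $\mu l'+\nu m'=1$ and $|\mu|,|\nu|\le\lambda$. Let $u_1$ select $d$ on the ring with range $P_d$. Take $q=e^{-h}u$ from a stable ring coupling of range $P_0$ if $h>0$, and $q=1-s$ otherwise. In both cases $|q|<\min(1,e^{-h})$ at the modes. The product
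$$
u_1(\mu x+\nu y)\,q(l'y-m'x)
$$
then selects $(l,m)$, because the change of variables is unimodular and sends $(l,m)$ to $(d,0)$.

Combining Eqs. (6) and (17), as $h\to0^+$ with $Lh^{1/2}\to\infty$, a fixed mode needs a range of order $Lh^{1/2}$ if its two wave numbers are coprime, and of order $Lh^{1/6}$ if they are not.
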